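\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bA{\mathbf{A}}
\def\bP{\mathbf{P}}
\def\bS{\mathbf{S}}
\def\bu{\mathbf{u}}
\def\bs{\mathbf{s}}
\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}
\def\1{\mathbf{1}}
\def\sA{\mathcal{A}}
\def\sB{\mathcal{B}}
\def\sC{\mathcal{C}}
\def\sG{\mathcal{G}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\hol}{hol}

\title[Pseudo-Anosovs on infinite Thurston--Veech surfaces]{Mixing and recurrence of pseudo-Anosovs\\ on infinite Thurston--Veech surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hooper proved a mixing formula with decay $n^{-3/2}$ for cylinders on the infinite surface built from two polygonal parabolas. We extend it to all directly Riemann integrable functions, and we give a complete asymptotic expansion for piecewise Lipschitz ones. We then treat every surface obtained from an infinite graph by the Thurston--Veech construction. For each non-peripheral product of the two multitwists we find the exact order of decay of correlations. The map is conservative and ergodic when a random walk on the graph is recurrent, and is totally dissipative otherwise. We give a necessary and sufficient condition for mixing, and a graph on which mixing always fails. The results come from a formula expressing correlations through the spectral measure of the adjacency operator.
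\end{abstract}
\maketitle

\section*{Introduction}

Veech's double polygon surfaces \cite{V} have a limit $\bP_1$ of infinite area and genus. It is obtained by gluing the convex hull of $\{(n,n^2):n\in\Z\}$ to a copy rotated by $\pi$. Its affine symmetries form a lattice, and they persist along a deformation $\bP_c$, $c\geq1$ \cite{H1}. Hooper \cite[Theorem 1]{H2} showed that a hyperbolic affine automorphism $\phi$ of $\bP_1$ satisfies
\begin{equation}\label{eq:hooper}
\Area\big(\phi^n(X)\cap Y\big)\sim \frac{\Area(X)\Area(Y)}{4\sqrt{2\pi}\,(\beta n)^{3/2}}
\end{equation}
for all cylinders $X$ and $Y$, and he deduced that $\phi$ is totally dissipative. Here $\beta>0$ is the logarithmic derivative at $c=1$ of the expanding eigenvalue $\lambda^u_c$ of the corresponding automorphism of $\bP_c$. His proof counts intersections of core curves, using an integral formula found for this one surface. We remove both the restriction to cylinders and the restriction to $\bP_1$.

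Write $\Cor_n(f_1,f_2)=\int (f_1\circ\phi^{-n})\,f_2$, the integral being with respect to area. Piecewise Lipschitz functions are defined in \S\ref{sect:background}. They include indicator functions of polygons and smooth functions of compact support.

\begin{theorem}\label{thm:parabola}
Let $\phi$ be a hyperbolic affine automorphism of $\bP_1$.
\begin{enumerate}
\item Suppose $f_1$ and $f_2$ are Riemann integrable on each maximal horizontal cylinder $\sC$, and $\sum_\sC\Area(\sC)\sup_\sC|f_i|<\infty$. Then
$$\lim_{n\to\infty}n^{3/2}\Cor_n(f_1,f_2)=\frac{1}{4\sqrt{2\pi}\,\beta^{3/2}}\int f_1\int f_2 .$$
\item If $f_1$ and $f_2$ are piecewise Lipschitz, there are $c_0,c_1,\ldots\in\R$ such that for every $N$,
$$\Cor_n(f_1,f_2)=\sum_{j<N}c_j\,n^{-j-3/2}+O(n^{-N-3/2}).$$
If all $c_j$ vanish, then $\Cor_n(f_1,f_2)$ decays exponentially.
\end{enumerate}
\end{theorem}

In particular $\phi$ is mixing in the sense of Krickeberg \cite{Kr}. Some regularity is needed in (1), since $\phi$ has wandering sets of positive area.

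The surface $\bP_1$ is one instance of a construction of Thurston and Veech \cite{T,V}, carried over to infinite graphs in \cite{H3}; see also \cite{DHV,MV}. Let $\sG$ be an infinite, connected, locally finite, bipartite ribbon graph with vertex set $V=\sA\sqcup\sB$ and adjacency operator $\bA$. Let $w:V\to(0,\infty)$ satisfy $\bA w=\lambda w$. These data give a translation surface $\bS=\bS(\sG,w)$ with a horizontal cylinder $\sC_a$ for each $a\in\sA$ and a vertical cylinder $\sC_b$ for each $b\in\sB$. The free group $\langle h,v\rangle$ acts on $\bS$ by affine maps $\Phi^g$, the generators acting as multitwists. The derivative of $\Phi^g$ is $\rho_\lambda(g)$, where
$$\rho_x(h)=\begin{bmatrix}1&x\\0&1\end{bmatrix}\quad\text{and}\quad\rho_x(v)=\begin{bmatrix}1&0\\x&1\end{bmatrix}.$$
Call $g$ \emph{non-peripheral} if it is not conjugate to a power of $h$, $v$ or $hv^{-1}$. Fix such a $g$, put $\phi=\Phi^g$, and let $\Lambda(x)$ be the spectral radius of $\rho_x(g)$. Let $\lambda_0$ be the norm of $\bA$ on $\ell^2(V)$. Choose $o\in\sA$ and set
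$$\alpha_n=\frac{\Lambda(\bA)^n(o,o)}{\Lambda(\lambda)^n\Area(\sC_o)},$$
where $K(i,j)$ denotes a matrix entry of an operator $K$. We compare $\phi$ to the random walk on $V$ with $n$-step probabilities
$$p_n(i,j)=\lambda^{-n}\bA^n(i,j)\,w(j)/w(i).$$
This walk steps from a cylinder to one crossing it, with probability proportional to the area they share. We call a subset of $\bS$ \emph{bounded} if finitely many of the cylinders cover it. The next theorem makes no further assumption on $\sG$ or $w$.

\begin{theorem}\label{thm:general}
Let $\phi=\Phi^g$ with $g$ non-peripheral.
\begin{enumerate}
\item If $X,Y\subset\bS$ are bounded measurable sets with non-empty interior, there is a $C$ such that
$$C^{-1}\alpha_n\leq\Area\big(\phi^n(X)\cap Y\big)\leq C\alpha_n\quad\text{for all large $n$.}$$
Moreover $\alpha_n^{1/n}\to\Lambda(\lambda_0)/\Lambda(\lambda)$.
\item If the random walk is recurrent, then $\phi$ is conservative and ergodic. If it is transient, then $\phi$ is totally dissipative.
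\end{enumerate}
\end{theorem}

The element $hv^{-1}$ must be excluded. On $\bP_c$ with $c>1$ it is hyperbolic, but its large even powers move each compact set off itself \cite[Remark 13]{H1}.

We can say exactly when the analogue of \eqref{eq:hooper} holds.

\begin{theorem}\label{thm:mixing}
The following are equivalent.
\begin{enumerate}
\item There are $t_n>0$ with $\Area(\phi^n(\sC_a)\cap\sC_b)\sim t_n\Area(\sC_a)\Area(\sC_b)$ for all $a\in\sA$, $b\in\sB$.
\item $\alpha_n^{-1}\Cor_n(f_1,f_2)\to\int f_1\int f_2$ for all Riemann integrable $f_1,f_2$ with bounded support.
\item $\Lambda(\bA)^n(a,a')/\Lambda(\bA)^n(o,o)\to w(a)w(a')/w(o)^2$ for all $a,a'\in\sA$.
\end{enumerate}
These conditions imply $\lambda=\lambda_0$. They hold if $\lambda=\lambda_0$ and $w$ is, up to scale, the only positive solution of $\bA w=\lambda w$. In particular they hold whenever $\phi$ is conservative.
\end{theorem}

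Unless return probabilities decay very quickly, $\phi$ behaves like $\kappa=\lambda\Lambda'(\lambda)/\Lambda(\lambda)$ steps of the walk, and the criterion does not involve $g$.

\begin{corollary}\label{cor:walk}
Suppose $\log p_{2m}(o,o)=o(\sqrt m)$. Then
$$\alpha_n\sim p_{2\lfloor\kappa n/2\rfloor}(o,o)/\Area(\sC_o),$$
and the conditions of Theorem \ref{thm:mixing} hold if and only if $p_{2m}(a,a')/p_{2m}(o,o)\to w(a')^2/w(o)^2$ for all $a,a'\in\sA$.
\end{corollary}

For example, take $\sG=\Z^d$ with any ribbon structure and $w\equiv1$. Then $\phi$ is mixing with rate $n^{-d/2}$, and it is ergodic exactly when $d\leq2$. We do not know whether condition (3) can depend on $g$ for graphs not covered by the corollary.

One might hope that on every surface $\alpha_n^{-1}\Cor_n$ converges to something, if not to the product of the integrals. This is false. Below, $\gamma_j$ is the core curve of $\sC_j$ and $i(\cdot,\cdot)$ is geometric intersection number.

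\begin{theorem}\label{thm:example}
There is a graph with vertex set $\Z$ and valence at most four such that, for every positive eigenfunction $w$ and every non-peripheral $g$, neither of the sequences
$$\frac{\Area(\phi^n(\sC_0)\cap\sC_1)}{\Area(\phi^n(\sC_0)\cap\sC_{-1})}\quad\text{and}\quad\frac{i(\phi^n(\gamma_0),\gamma_1)}{i(\phi^n(\gamma_0),\gamma_{-1})}$$
converges.
\end{theorem}

Such ratios of intersection numbers do converge for pseudo-Anosovs of closed surfaces, and also on $\bP_1$ \cite[Theorem 3]{H2}.

Our starting point is that Hooper's integral formula \cite[Lemma 12]{H2} can be read as the spectral theorem for the adjacency operator of a ray. Through the action of the twists on functions on $V$, which appears in \cite{H3}, it extends to every graph. To pass from curves to functions, we split a long unstable segment into iterates of short closed curves, in the manner of Zorich \cite{Z} and Bufetov \cite{Bu}. This gives Theorem \ref{thm:spectral}, our main technical result. The difficulty is that the short curves drift to infinity, where the geometry is not uniform. We control them by showing that $\phi$ stretches strictly faster than a positive eigenfunction can grow along an orbit.

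Theorem \ref{thm:spectral} is a counterpart, with possibly continuous spectrum, of the link between resonances and cohomology found for closed surfaces by Faure, Gou\"ezel and Lanneau \cite{FGL}. Resonances for $\Z^d$-covers of closed translation surfaces are described in \cite{ACRT}, and expansions of correlations for periodic hyperbolic systems are obtained in \cite{P,DNP}. Those works use Fourier analysis on the deck group, whereas our surfaces need not be periodic. For random walks and heat kernels, ratio limits were derived from recurrence by Orey \cite{Or}, and from the Liouville property in \cite{ABJ}. Kozma \cite{Ko} showed that they can fail, and Theorem \ref{thm:example} borrows his idea of letting two halves of a graph dominate in turn.

\subsection*{Organization of article}
\begin{itemize}
\item In \S\ref{sect:background} we recall the construction and bound the growth of eigenfunctions.
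\item In \S\ref{sect:deformation} we study $\Lambda(x)$ as $x$ varies.
\item Section \ref{sect:surfaces} deals with a general surface $\bS(\sG,w)$.
\begin{itemize}
\item In \S\ref{sect:holonomy} and \S\ref{sect:correlations} we obtain spectral formulas for intersection numbers and correlations.
\item In \S\ref{sect:top} and \S\ref{sect:mixing} we extract the leading term and prove Theorem \ref{thm:mixing} and its corollary.
\item In \S\ref{sect:separatrices} and \S\ref{sect:recurrence} we prove Theorem \ref{thm:general}.
\item In \S\ref{sect:example} we prove Theorem \ref{thm:example}.
\end{itemize}
\item In \S\ref{sect:parabola} we return to $\bP_1$ and prove Theorem \ref{thm:parabola}.
\end{itemize}

\section{Background and notation}\label{sect:background}

Multiple edges are allowed, and $\bA(i,j)$ is the number of edges joining $i$ to $j$. Since $\bA^2w=\lambda^2w$, valences are at most $\lambda^2$. The Schur test gives $\lambda_0\leq\lambda$, and $\lambda_0\geq2$ because $\sG$ contains arbitrarily long paths. We write $|j|$ for the distance from $o$ to $j$, and $\delta_j$ for the standard basis vectors of $\ell^2(V)$. As $\sG$ is bipartite, the spectral measure of a pair $(\delta_i,\delta_j)$ is even if $i$ and $j$ lie in the same class, and odd otherwise.

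To each edge joining $a\in\sA$ to $b\in\sB$ assign a rectangle of width $w(b)$ and height $w(a)$. Glue its right side to the rectangle of the next edge at $a$, and its top to the rectangle of the next edge at $b$. Deleting the corners leaves the connected translation surface $\bS$. The rectangles at $j\in V$ form the cylinder $\sC_j$, which has circumference $\lambda w(j)$ and area $\lambda w(j)^2$. Its core curve $\gamma_j$ is oriented rightward or upward. The map $\Phi^h$ is an affine Dehn twist in each $\sC_a$ fixing its boundary, and $\Phi^v$ is one in each $\sC_b$ \cite[\S3]{H3}.

A function is \emph{piecewise Lipschitz} if it is a finite sum of terms $f\1_P$, where $P$ is a convex polygon in one rectangle and $f$ is Lipschitz on $P$. The polygon may touch the corners.

A \emph{chain} $\gamma$ is a finite sum of oriented straight segments, each lying in one rectangle. Its \emph{size} $|\gamma|$ is the number of segments, and each twist multiplies sizes by at most a constant. The algebraic intersection number $\gamma\cap\gamma'$ is normalized by $\gamma_a\cap\gamma_b=\bA(a,b)$. It is defined if neither chain meets the boundary of the other, or if both are closed. Putting the chains in general position shows that
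\begin{equation}\label{eq:size}
|\gamma\cap\gamma'|\leq C|\gamma|\,|\gamma'|.
\end{equation}
Throughout, $C$ denotes a constant which may change from line to line.

For $x\geq2$ let $r(x)\geq1$ solve $r+1/r=x$. Define polynomials by $U_0=1$, $U_1=x$ and $U_{d+1}=xU_d-U_{d-1}$. Then $U_d=r^d+r^{d-2}+\dots+r^{-d}\leq(d+1)r^d$.

\begin{lemma}\label{lem:harnack}
\begin{enumerate}
\item If $F>0$ satisfies $\bA F\leq xF$ with $x\geq2$, then $F(j)\leq U_d(x)F(i)$ whenever $i$ and $j$ are at distance $d$.
\item For each $\varrho>r(\lambda_0)$ there is a $C$ such that $\|K\delta_j\|\leq C\varrho^{|j|}\|K\delta_o\|$ for every $j$ and every polynomial $K$ in $\bA$ whose matrix entries are non-negative.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a shortest path $i_0,\ldots,i_d$, the ratios $q_k=F(i_k)/F(i_{k-1})$ satisfy $q_1\leq x$ and $q_{k+1}\leq x-1/q_k$. By induction $q_k\leq U_k/U_{k-1}$, which gives (1).

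For (2), take $x>\lambda_0$ with $r(x)<\varrho$, and let $G=\sum_{k\geq0}(\bA/x)^k$. The function $F=G\delta_o$ is positive, with $\bA F\leq xF$ and $F(o)\geq1$. By (1), $\delta_j\leq U_{|j|}(x)F$ pointwise. Hence $0\leq K\delta_j\leq U_{|j|}(x)\,GK\delta_o$, and $G$ is a bounded operator.
\end{proof}

\section{The deformation of the twist group}\label{sect:deformation}

Fix a non-peripheral $g$ and put $M_x=\rho_x(g)$. The diagonal entries of $M_x$ are even polynomials and the other two are odd, so $\Lambda$ is even. The element $g$ is conjugate to a word
$$h^{m_1}v^{-m_2}\cdots h^{m_{2\ell-1}}v^{-m_{2\ell}},\qquad\ell\geq1,$$
whose exponents $m_i$ are non-zero, not all equal to $1$, and not all equal to $-1$.

\begin{lemma}\label{lem:eigenvalue}
\begin{enumerate}
\item For $x\geq2$ we have $\Lambda(x)>r(x)^{2\ell}$, and no eigenvector of $M_x$ is horizontal or vertical.
\item $\Lambda$ is analytic near $[2,\infty)$, and $\Lambda'>0$ on $[2,\infty)$.
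\item $\Lambda(x)<\Lambda(2)$ for $-2<x<2$.
\end{enumerate}
In particular $1-\Lambda(x)/\Lambda(\lambda)$ is comparable to $\lambda-|x|$ on $[-\lambda,\lambda]$.
\end{lemma}

\begin{proof}
A quarter turn conjugates $\rho_x(h)$ to $\rho_x(v)^{-1}$. So, up to sign and conjugacy, $M_x$ is the product of the $2\ell$ matrices $\left[\begin{smallmatrix}m_ix&-1\\1&0\end{smallmatrix}\right]$. Such a matrix sends $(t,1)$ to $t\cdot(m_ix-1/t,1)$. Let $x$ be complex with $|x|\geq2$, and put $r=r(|x|)$. Each map $t\mapsto m_ix-1/t$ sends the closed disc $\{|t|\geq r\}\cup\{\infty\}$ into its finite part. The composition therefore has a fixed point, which can be taken real when $x$ is real. If $t_1,\ldots,t_{2\ell}$ is the resulting cycle, then $M_x$ has an eigenvalue of modulus $\prod|t_i|\geq r^{2\ell}$.

Suppose $x\geq2$ and equality holds. A relation $t'=mx-1/t$ with $t,t'\in\{\pm r\}$ forces $m=\pm1$ and $t=t'=mr$. Thus the $m_i$ all equal $1$ or all equal $-1$, which was excluded. This proves the inequality in (1). For $x\geq2$ the image of $\rho_x$ is discrete, so the hyperbolic $M_x$ shares no fixed direction with the parabolics $\rho_x(h)$ and $\rho_x(v)$.

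For complex $|x|>2$ we found an eigenvalue off the unit circle, so the trace $T(x)$ is non-zero there. Also $T(2)\neq0$, and $T$ has degree $2\ell$. Summing over its zeros $z$, we get $T'/T=\sum\operatorname{Re}\frac1{x-z}>0$ for $x\geq2$. Since $|T|=\Lambda+1/\Lambda$, statement (2) follows.

Statement (3) is due to Hooper. The Veech group of $\bP_c$ contains
\begin{equation}\label{eq:DE}
D_c=\begin{bmatrix}1&2\\0&1\end{bmatrix}\quad\text{and}\quad E_c=\begin{bmatrix}-c&c+1\\-c-1&c+2\end{bmatrix}.
\end{equation}
By \cite[Lemma 5(1)]{H2}, a word in these matrices which is hyperbolic at $c=1$ has strictly smaller spectral radius for $-1\leq c<1$. When $x^2=2+2c>0$, the pair $(D_c,E_c)$ is conjugate to $(\rho_x(h),\rho_x(v)^{-1})$, as one sees by rescaling the basis $(1,0),(1,1)$. Finally $\Lambda(0)=1$.
\end{proof}

Let $1<\theta<\Lambda(\lambda_0)$ and put
$$\Omega=\{x\in[0,\lambda_0]:\Lambda(x)>\theta\}.$$
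This is a finite union of intervals, bounded away from $0$. For $x\in\Omega\cup\{\lambda\}$ let $\zeta(x)$ be the eigenvalue of $M_x$ with modulus $\Lambda(x)$. Choose expanding and contracting eigenvectors $\bu(x)=(u_1,u_2)$ and $\bs(x)=(s_1,s_2)$ with $\bu\wedge\bs=1$, where $\mathbf p\wedge\mathbf q=p_1q_2-p_2q_1$. We take them bounded and measurable on $\Omega$, and analytic near $\lambda_0$. Then
\begin{equation}\label{eq:split}
M_x^m\mathbf p=\zeta^m(\mathbf p\wedge\bs)\,\bu+\zeta^{-m}(\bu\wedge\mathbf p)\,\bs .
\end{equation}
On $[-\lambda_0,\lambda_0]\smallsetminus\pm\Omega$, the Cayley--Hamilton theorem gives $\|M_x^m\|\leq C(m+1)\theta^m$. When we evaluate $\zeta^k$, $\bu$, $\bs$ or $1/x$ at $\bA$, we extend it by zero off $\Omega$.

\section{Thurston--Veech surfaces}\label{sect:surfaces}

The \emph{level} of a rectangle in $\sC_a\cap\sC_b$ is $\min(|a|,|b|)$. A power of $\Phi^h$ keeps the rectangle in $\sC_a$, and a power of $\Phi^v$ keeps it in $\sC_b$, so either changes levels by at most one. Hence, for bounded $X$,
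\begin{equation}\label{eq:speed}
\phi^{\pm k}(X)\text{ is covered by rectangles of level at most }2\ell k+C.
\end{equation}
By Lemma \ref{lem:harnack}, the sides of these rectangles lie between $(Ck\,r(\lambda)^{2\ell k})^{-1}$ and $Ck\,r(\lambda)^{2\ell k}$ for $k\geq1$. By Lemma \ref{lem:eigenvalue}(1), they are exponentially larger than $\Lambda(\lambda)^{-k}$ and exponentially smaller than $\Lambda(\lambda)^k$.

\subsection{Deformation and holonomy}\label{sect:holonomy}

To a chain $\gamma$ we attach a pair $\bz(\gamma)=(z_1,z_2)$ of finitely supported functions on $V$, given by
$$z_1=\sum_{b\in\sB}(\gamma\cap\gamma_b)\,\delta_b,\qquad z_2=\sum_{a\in\sA}(\gamma_a\cap\gamma)\,\delta_a .$$
If an endpoint lies on a core curve, we push that curve slightly up or to the right. The $\ell^1$ norm of $\bz(\gamma)$ is $O(|\gamma|)$. For $\psi:V\to\R$ write $\langle\bz,\psi\rangle=(\langle z_1,\psi\rangle,\langle z_2,\psi\rangle)$. If $\gamma$ is closed, then $\langle\bz(\gamma),w\rangle$ is its holonomy vector $\hol\gamma$.

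We use $\wedge$ for such pairs too. The products in $p_1q_2-p_2q_1$ are inner products if both pairs consist of vectors. If one pair consists of operators or scalars, these act on the vectors of the other pair.

\begin{lemma}\label{lem:intersection}
Let $Q_m(x)=(M_x^m-I)/x$, a matrix of polynomials. For closed chains $\gamma,\gamma'$ and $m\in\Z$,
$$\bz(\phi^m\gamma)=M_\bA^m\,\bz(\gamma)\quad\text{and}\quad\phi^m\gamma\cap\gamma'=\gamma\cap\gamma'+\big(Q_m(\bA)\bz(\gamma)\big)\wedge\bz(\gamma').$$
The first formula also holds for a path $\gamma$ joining two corners.
\end{lemma}

\begin{proof}
We prove this with any group element $q$ in place of $g^m$, writing $Q^q=(\rho_x(q)-I)/x$. In homology, or homology relative to the corners,
$$\Phi^h\gamma=\gamma+\sum_a z_2(a)\gamma_a\quad\text{and}\quad\Phi^v\gamma=\gamma+\sum_b z_1(b)\gamma_b.$$
Since $\bz(\gamma_a)=(\bA\delta_a,0)$ and $\bz(\gamma_b)=(0,\bA\delta_b)$, the first formula holds for $h$ and $v$. The intersection number with $\gamma'$ changes by $\langle z_2,z_2'\rangle$ and $-\langle z_1,z_1'\rangle$ respectively, which is the second formula. Both pass to products and inverses, because $Q^{q_1q_2}=Q^{q_1}\rho_x(q_2)+Q^{q_2}$.
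\end{proof}

Let $K_n=\bA\,(M^n_\bA)_{11}$, an odd polynomial in $\bA$. By the lemma, $\phi^n\gamma_a\cap\gamma_b=K_n(a,b)$. For large $n$ the entry $(M_\lambda^n)_{11}$ is non-zero. Every crossing of $\phi^n\gamma_a$ with $\gamma_b$ then has the sign of this entry, and accounts for a parallelogram of area $w(a)w(b)/|(M_\lambda^n)_{11}|$ in the intersection of the cylinders. So, as in \cite[Proposition 20]{H2},
\begin{equation}\label{eq:cylinders}
\Area\big(\phi^n(\sC_a)\cap\sC_b\big)=w(a)w(b)\,\frac{K_n(a,b)}{(M^n_\lambda)_{11}} .
\end{equation}
In particular one of $\pm K_n$ has non-negative entries.

Now apply the spectral theorem in Lemma \ref{lem:intersection}. The diagonal entries of $Q_m$ are odd, and they pair functions supported on opposite classes. The other two entries are even, and they pair functions on the same class. Thus $\Omega$ and $-\Omega$ contribute equally. Off these sets, $Q_m=Q_1\sum_{j<m}M^j$ is $O(m^2\theta^m)$. Using \eqref{eq:size} and \eqref{eq:split} we obtain, for closed chains and $m\geq0$,
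\begin{equation}\label{eq:closed}
\phi^m\gamma\cap\gamma'=2\big\langle\bA^{-1}\zeta(\bA)^m\big(\bz(\gamma)\wedge\bs(\bA)\big),\,\bu(\bA)\wedge\bz(\gamma')\big\rangle+O\big((m+1)^2\theta^m|\gamma||\gamma'|\big).
\end{equation}

\subsection{A spectral formula for correlations}\label{sect:correlations}

\begin{theorem}\label{thm:spectral}
Let $f_1,f_2$ be piecewise Lipschitz. There are pairs $\by_k$ and $\by_k'$ of functions on $V$, for $k\geq0$, depending only on $f_1$ and on $f_2$ respectively, with the following properties.
\begin{enumerate}
\item They are supported in $\{|j|\leq2\ell k+C\}$ and have $\ell^1$ norm at most $C(k+1)$.
\item $\sum_k\zeta(\lambda)^{-k}\langle\by_k,w\rangle\wedge\bs(\lambda)=\int f_1$ and $\sum_k\zeta(\lambda)^{-k}\,\bu(\lambda)\wedge\langle\by'_k,w\rangle=\int f_2$.
\item For every $\theta\in(1,\Lambda(\lambda_0))$,
$$\zeta(\lambda)^n\Cor_n(f_1,f_2)=2\big\langle\bA^{-1}\zeta(\bA)^n\xi,\eta\big\rangle+O(n^2\theta^n),$$
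where $\xi=\sum_k\zeta(\bA)^{-k}\big(\by_k\wedge\bs(\bA)\big)$ and $\eta=\sum_l\zeta(\bA)^{-l}\big(\bu(\bA)\wedge\by_l'\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Reduction to segments.} Use local coordinates $t_1\bu(\lambda)+t_2\bs(\lambda)$, so that area is $dt_1\,dt_2$. Call segments in the $t_1$ direction \emph{unstable} and those in the $t_2$ direction \emph{stable}. On each unstable chord of a polygon $P$, write a Lipschitz function as its initial value plus the integral of its derivative. This expresses it as a superposition of indicator functions of segments. Integrating over the chords gives a finite signed measure $\nu$ on unstable segments $\sigma$, each inside one of finitely many rectangles, such that
$$\int f_1F=\int\Big(\int_\sigma F\,dt_1\Big)d\nu(\sigma)\quad\text{for all bounded measurable }F.$$
The segments on any one line form a $\nu$-null set. In the same way $f_2$ gives a measure $\nu'$ on stable segments $\tau$. The map $\phi^n$ divides $dt_2$ by $\Lambda(\lambda)^n$, and each crossing of $\phi^n\sigma$ with $\tau$ has the sign of $\zeta(\lambda)^n$. Therefore
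\begin{equation}\label{eq:fubini}
\zeta(\lambda)^n\Cor_n(f_1,f_2)=\iint(\phi^n\sigma\cap\tau)\,d\nu(\sigma)\,d\nu'(\tau).
\end{equation}

\emph{Closing up.} Fix a base point in $\sC_o$. Following core curves along a shortest path in $\sG$, join it to the center of each rectangle of level $L$ by a chain of size $O(L+1)$ lying in levels at most $L+1$. One more segment reaches any point of the rectangle. Using these chains, close up $\phi^k\sigma$ by a chain $\pi_k$. By \eqref{eq:speed}, $\pi_k$ has size $O(k+1)$ and lies in levels at most $2\ell k+C$. The same is then true of the closed chains
$$e_0=\sigma+\pi_0\quad\text{and}\quad e_k=\pi_k-\phi\pi_{k-1}\quad(k\geq1).$$
Define $\pi_l'$ and $e_l'$ similarly from $\tau$ and $\phi^{-1}$. Telescoping gives
\begin{equation}\label{eq:telescope}
\phi^n\sigma+\pi_n=\sum_{k\leq n}\phi^{n-k}e_k\quad\text{and}\quad\phi^{-m}\tau+\pi'_m=\sum_{l\leq m}\phi^{-(m-l)}e_l'.
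\end{equation}
Put $\by_k=\int\bz(e_k)\,d\nu$ and $\by_l'=\int\bz(e'_l)\,d\nu'$. These satisfy (1). By \eqref{eq:telescope},
$$\sum_{k\leq n}\zeta(\lambda)^{-k}\hol e_k\wedge\bs(\lambda)=\hol\sigma\wedge\bs(\lambda)+\zeta(\lambda)^{-n}\hol\pi_n\wedge\bs(\lambda).$$
The last term tends to zero uniformly in $\sigma$, because $\hol\pi_n=O(n^2r(\lambda)^{2\ell n})$. The first term on the right is the $t_1$-length of $\sigma$, whose $\nu$-integral is $\int f_1$. The same argument applies to $f_2$, and (2) follows.

\emph{Counting crossings.} For almost every pair $(\sigma,\tau)$, no iterate of an endpoint of one segment lies on the other. For a given $n$ we may then perturb the chains $\pi_k$, fixing their endpoints, so that all the intersection numbers below are defined. This preserves the size bounds and the homology classes of the $e_k$. Apply the first identity in \eqref{eq:telescope}, write $\phi^{n-k}e_k\cap\tau=e_k\cap\phi^{-(n-k)}\tau$, and apply the second identity. We get
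$$\phi^n\sigma\cap\tau=\sum_{k+l\leq n}\phi^{n-k-l}e_k\cap e_l'\;-\;\sum_{k\leq n}e_k\cap\pi'_{n-k}\;-\;\pi_n\cap\tau .$$
By \eqref{eq:size} the last two terms are $O(n^3)$. Insert \eqref{eq:closed} in the first sum. The errors add up to $O(n^2\theta^n)$. Extending the sum of the main terms to all $k,l\geq0$ changes it by
$$O\Big(\sum_{k+l>n}\theta^{n-k-l}(k+1)(l+1)\Big)=O(n^3).$$
These bounds are uniform in $\sigma$ and $\tau$, so \eqref{eq:fubini} gives (3).
\end{proof}

\subsection{The top of the spectrum}\label{sect:top}

By Lemma \ref{lem:eigenvalue} we may choose $\varrho>r(\lambda_0)$, and then $\theta$ so close to $\Lambda(\lambda_0)$, that:
\begin{itemize}
\item $\varrho^{2\ell}<\theta$;
\item $\Omega$ is an interval $(x_0,\lambda_0]$ on which $\Lambda$ increases and $\zeta$ has the sign of $\zeta(\lambda)$;
\item $\bu$ and $\bs$ are analytic on $\Omega$, and $u_1s_2$ is bounded away from zero there.
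\end{itemize}
We keep these choices from now on. Define
$$\langle y,y'\rangle_n=\langle\Lambda(\bA)^n\1_\Omega(\bA)y,y'\rangle,\qquad Z_n=\|\delta_o\|_n^2,\qquad\Psi_n(i,j)=\langle\delta_i,\delta_j\rangle_n/Z_n,$$
where $\|\cdot\|_n$ is the seminorm of $\langle\cdot,\cdot\rangle_n$. By parity,
\begin{equation}\label{eq:parity}
\Lambda(\bA)^n(a,a')=2Z_n\Psi_n(a,a')+O(\theta^n)\quad\text{for }a,a'\in\sA.
\end{equation}
A \emph{limit kernel} is a pointwise limit $\Psi$ of a subsequence of $(\Psi_n)$. We also regard it as a bilinear form on finitely supported functions.

\begin{lemma}\label{lem:limit}
\begin{enumerate}
\item $Z_n^{1/n}\to\Lambda(\lambda_0)$, and $\|\delta_j\|_n\leq C\varrho^{|j|}Z_n^{1/2}$ for all $j$ and $n$. In particular every subsequence of $(\Psi_n)$ has a pointwise convergent subsequence.
\item A limit kernel $\Psi$ is symmetric, has positive entries, and is a $\lambda_0$-eigenfunction of $\bA$ in each variable.
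\item Along a subsequence with $\Psi_n\to\Psi$, and in the notation of Theorem \ref{thm:spectral},
\begin{equation}\label{eq:limit}
\frac{\Cor_n(f_1,f_2)}{\alpha_n}\to\frac{\lambda w(o)^2}{\lambda_0}\sum_{k,l\geq0}\zeta(\lambda_0)^{-k-l}\,\Psi\big(\by_k\wedge\bs(\lambda_0),\,\bu(\lambda_0)\wedge\by_l'\big).
\end{equation}
Also, for a constant $c_*>0$ independent of $a$ and $b$,
\begin{equation}\label{eq:cyllimit}
\alpha_n^{-1}\Area\big(\phi^n(\sC_a)\cap\sC_b\big)\to c_*\,w(a)w(b)\Psi(a,b).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:harnack}(2), applied to the powers of $\bA$, shows that $\lambda_0$ lies in the support of the spectral measure of $\delta_o$. Hence $Z_n^{1/n}\to\Lambda(\lambda_0)$. Terms of size $O(n^2\theta^n)$ are therefore $o(Z_n)$, and \eqref{eq:parity} gives
$$\alpha_n\sim2Z_n/\big(\lambda w(o)^2\Lambda(\lambda)^n\big).$$

For large $m$, formula \eqref{eq:split} shows that $|x(M_x^m)_{11}|$ is comparable to $\Lambda(x)^m$ on $\pm\Omega$. On the rest of the spectrum it is $O(m\theta^m)$. One of $\pm K_m$ has non-negative entries, so Lemma \ref{lem:harnack}(2) gives
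$$\|\delta_j\|_{2m}\leq C\|K_m\delta_j\|\leq C\varrho^{|j|}\|K_m\delta_o\|\leq C\varrho^{|j|}Z_{2m}^{1/2}.$$
The seminorms $\|\cdot\|_n$ and $\|\cdot\|_{n+1}$ are uniformly comparable, so (1) holds for all $n$.

Let $F$ be bounded and measurable on $\Omega$, and continuous at $\lambda_0$. Then
\begin{equation}\label{eq:concentrate}
\big\|(F(\bA)-F(\lambda_0))\delta_j\big\|_n=o(Z_n^{1/2}).
\end{equation}
Indeed, the spectrum in $(\lambda_0-\epsilon,\lambda_0]$ contributes at most $\|\delta_j\|_n$ times the oscillation of $F$ there. The rest contributes $O(\Lambda(\lambda_0-\epsilon)^{n/2})$.

Taking $F(x)=x$ shows that $\Psi$ is a $\lambda_0$-eigenfunction in each variable. Taking $F=xu_1s_2$ and using \eqref{eq:split} and \eqref{eq:cylinders} gives \eqref{eq:cyllimit} with some $c_*\neq0$. So the numbers $c_*\Psi(a,b)$ are all non-negative. Since $\sum_b\bA(o,b)\Psi(o,b)=\lambda_0\Psi(o,o)=\lambda_0$, we have $c_*>0$. The eigenvalue equation now shows that $\Psi\geq0$ on $V\times V$, and that $\Psi>0$ because $\sG$ is connected.

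By Theorem \ref{thm:spectral}, $\Lambda(\lambda)^n\Cor_n=2\langle\bA^{-1}\xi,\eta\rangle_n+o(Z_n)$. By (1), the $k$-th term of the series for $\xi$ or $\eta$ has $\|\cdot\|_n$-seminorm at most
$$C(k+1)\,(\varrho^{2\ell}/\theta)^k\,Z_n^{1/2}.$$
After division by $Z_n^{1/2}$ this is summable in $k$, uniformly in $n$. We may thus take the limit term by term using \eqref{eq:concentrate}, and this gives \eqref{eq:limit}.
\end{proof}

\subsection{Mixing}\label{sect:mixing}

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
We show that each condition is equivalent to
\begin{itemize}
\item[($*$)] the only limit kernel is $w(i)w(j)/w(o)^2$.
\end{itemize}
Suppose a limit kernel is proportional to $w(i)w(j)$ on $\sA\times\sA$ or on $\sA\times\sB$. Applying $\bA^2$ in one variable gives $\lambda=\lambda_0$. Applying $\bA$ then extends the proportionality to $V\times V$. So (1) implies ($*$) by \eqref{eq:cyllimit}, and (3) is equivalent to ($*$) by \eqref{eq:parity}. We also see that ($*$) forces $\lambda=\lambda_0$.

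Assume ($*$). For piecewise Lipschitz functions, the right side of \eqref{eq:limit} equals $\int f_1\int f_2$ by Theorem \ref{thm:spectral}(2). A non-negative Riemann integrable function with bounded support lies between non-negative step functions with nearly equal integrals. Since $\Cor_n$ is bilinear and monotone, (2) follows. Clearly (2) implies (1).

If $\lambda=\lambda_0$ and $w$ is unique up to scale, then Lemma \ref{lem:limit}(2) gives ($*$). Both hypotheses hold when the walk is recurrent. First, $\sum p_n(o,o)=\infty$ forces $\lambda=\lambda_0$. Second, a positive $\lambda$-eigenfunction divided by $w$ is a positive harmonic function for the walk, and so is constant. That the walk is recurrent when $\phi$ is conservative is part of Theorem \ref{thm:general}, whose proof does not use this last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:walk}]
The hypothesis forces $\lambda=\lambda_0$. Let $m,n\to\infty$ with $2m=\kappa n+O(1)$. Choose $\epsilon_n\to0$ so slowly that $\epsilon_n\sqrt n\to\infty$ and $\log p_{2m}(o,o)=o(\epsilon_n\sqrt n)$. Where $\lambda-|x|\leq\epsilon_n/\sqrt n$, Taylor's theorem gives
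$$\big(\Lambda(x)/\Lambda(\lambda)\big)^n=(1+o(1))\,(x/\lambda)^{2m}$$
uniformly. On the rest of $[-\lambda,\lambda]$ both powers are at most $e^{-\epsilon_n\sqrt n/C}=o(p_{2m}(o,o))$, by Lemma \ref{lem:eigenvalue}. Lemma \ref{lem:harnack}(2) gives $p_{2m}(a,a)=O(p_{2m}(o,o))$. By the Cauchy--Schwarz inequality, then,
$$\Lambda(\lambda)^{-n}\Lambda(\bA)^n(a,a')=\frac{w(a)}{w(a')}\,p_{2m}(a,a')+o\big(p_{2m}(o,o)\big).$$
Both assertions follow.
\end{proof}

\subsection{Separatrices}\label{sect:separatrices}

For the lower bound in Theorem \ref{thm:general} we need sets on which the limit \eqref{eq:limit} cannot vanish. A \emph{separatrix} is a straight trajectory issuing from a corner.

\begin{lemma}\label{lem:separatrix}
Every non-empty open subset of $\bS$ contains a parallelogram $P$ for which there are a path $\omega$ joining two corners and a $t>0$ such that:
\begin{enumerate}
\item the vector $\xi$ attached to $f_1=\1_P$ in Theorem \ref{thm:spectral} is $t\,\bz(\omega)\wedge\bs(\bA)$;
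\item $\langle\bz(\omega),\psi\rangle\wedge\bs(\lambda_0)\neq0$ for every positive $\psi$ with $\bA\psi=\lambda_0\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the bounds on rectangles that follow \eqref{eq:speed}. Note that a straight segment which crosses two horizontal sides, or two vertical sides, of rectangles must cross an entire cylinder, and hence a core curve.

First, a stable ray of finite length meets only finitely many rectangles. Its image under $\phi^k$ has length $O(\Lambda(\lambda)^{-k})$, so for large $k$ this image meets at most three rectangles. Thus a stable trajectory continues forever unless it hits a corner.

Second, every unstable segment meets a stable separatrix. If one did not, its stable trajectories would sweep out an immersed bi-infinite strip. Let $p$ be the midpoint of the segment. The image of the strip under $\phi^k$ contains an immersed disc about $\phi^k(p)$ of radius $\Lambda(\lambda)^k/C$. For large $k$ this is impossible, since a much shorter segment joins $\phi^k(p)$ to a corner of its rectangle.

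We can therefore choose $P$ inside the open set and inside one rectangle, with two unstable sides and with its other two sides on stable separatrices. Let $\sigma$ be an unstable chord of $P$. Let $\omega$ run along the first separatrix from its corner to $\sigma$, then along $\sigma$, and then along the second separatrix to its corner. The pair $\bz(\omega)$ does not depend on the chord. For large $k$, the two stable parts of $\phi^k\omega$ are too short to reach a core curve from their corners. So
$$\bz(\phi^k\sigma)=\bz(\phi^k\omega)=M_\bA^k\,\bz(\omega).$$
By \eqref{eq:telescope},
$$\sum_{k\leq n}\zeta(\bA)^{-k}\big(\bz(e_k)\wedge\bs(\bA)\big)=\zeta(\bA)^{-n}\big(\bz(\phi^n\sigma+\pi_n)\wedge\bs(\bA)\big)\to\bz(\omega)\wedge\bs(\bA).$$
Integrating over the chords gives (1).

For large $k$ the segment $\phi^k\sigma$ is far longer than the sides of the rectangles it meets, so it crosses a core curve. As it is straight, each of the two functions in $\bz(\phi^k\sigma)$ takes integer values of one sign. By \eqref{eq:speed} and Lemma \ref{lem:harnack}(1),
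$$\big\|M_{\lambda_0}^k\langle\bz(\omega),\psi\rangle\big\|=\big\|\langle\bz(\phi^k\sigma),\psi\rangle\big\|\geq\min_{|j|\leq2\ell k+C}\psi(j)\geq\frac{1}{Ck\,r(\lambda_0)^{2\ell k}}.$$
If (2) failed, the left side would be $O(\Lambda(\lambda_0)^{-k})$. This contradicts Lemma \ref{lem:eigenvalue}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(1)]
The limit of $\alpha_n^{1/n}$ comes from Lemma \ref{lem:limit}(1). For the upper bound, cover $X$ by finitely many horizontal cylinders and $Y$ by finitely many vertical ones. By \eqref{eq:cyllimit}, every subsequence has a further subsequence on which the ratio to $\alpha_n$ is bounded, so the ratio is bounded.

For the lower bound, take $P\subset X$ from Lemma \ref{lem:separatrix}, and take $P'\subset Y$ from the same lemma applied to $\phi^{-1}$. The proof of \eqref{eq:limit} applies to the one-term series for $\xi$ and $\eta$ which the lemma provides. So every subsequential limit of $\alpha_n^{-1}\Area(\phi^n(P)\cap P')$ has the form $\Psi(y,y')$ for a limit kernel $\Psi$. Here $y$ and $y'$ are finitely supported, and each pairs non-trivially with every positive $\lambda_0$-eigenfunction.

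These eigenfunctions form a convex set, so their pairings with $y'$ all have the same sign. By Lemma \ref{lem:limit}(2), the function $i\mapsto\Psi(\delta_i,y')$ is then, up to sign, a positive $\lambda_0$-eigenfunction. Pairing it with $y$ gives $\Psi(y,y')\neq0$. Hence no subsequential limit is zero.
\end{proof}

\subsection{Recurrence}\label{sect:recurrence}

We follow the scheme of Hopf and Sullivan for geodesic flows \cite{Su}. For the Hopf decomposition and the ratio ergodic theorem, see \cite[Chapters 1 and 2]{Aa}.

\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
Let $\mu$ be the spectral measure of $\delta_o$. Then
$$\Area(\sC_o)\sum_n\alpha_n=\int\frac{d\mu(x)}{1-\Lambda(x)/\Lambda(\lambda)}\quad\text{and}\quad\sum_np_{2n}(o,o)=\int\frac{d\mu(x)}{1-x^2/\lambda^2}.$$
By Lemma \ref{lem:eigenvalue} the denominators are comparable. So $\sum\alpha_n<\infty$ if and only if the walk is transient. In that case, by statement (1) and the Borel--Cantelli lemma, almost every point of each cylinder returns to it only finitely often. Thus $\phi$ is totally dissipative.

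Now suppose $S_N=\sum_{n\leq N}\alpha_n\to\infty$. In the interior of a rectangle take a parallelogram $P=I\times J$ in the coordinates $(t_1,t_2)$, and a larger one $P'$ containing $P$ in its interior. For large $n$, an unstable chord of $P$ which meets $\phi^n(P)$ lies entirely in $\phi^n(P')$. Hence
$$P\cap\phi^n(P)\subset I\times J_n\subset P\cap\phi^n(P')$$
for a set $J_n$, whose length is at most $C\alpha_n$ by statement (1). Likewise $P\cap\phi^{-m}(P)\subset I_m\times J$ with $I_m$ of length at most $C\alpha_m$. After increasing $C$ to cover small $m$ and $n$, we get
$$\Area\big(\phi^n(P)\cap P\cap\phi^{-m}(P)\big)\leq C\alpha_n\alpha_m\quad\text{for all }m,n\geq0.$$
For large $N$, the function $\sum_{n\leq N}\1_P\circ\phi^n$ on $P$ therefore has first moment at least $S_N/C$ and second moment at most $CS_N^2$. By the Paley--Zygmund inequality, a set of positive area returns to $P$ infinitely often.

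Take a smooth $f_0\geq\1_P$ with compact support in $\bS$. If $f$ is smooth with compact support and $p,p'$ lie on a stable segment, then $\sum_{n\geq0}|f(\phi^np)-f(\phi^np')|<\infty$. So the set where $\sum_{n\geq0}f_0\circ\phi^n$ diverges is a union of stable trajectories. Similarly, the set where $\sum_{n\leq0}f_0\circ\phi^n$ diverges is a union of unstable trajectories. By the Hopf decomposition these two sets agree almost everywhere. Fubini's theorem in the coordinates $(t_1,t_2)$ and the connectedness of $\bS$ show that they are null or conull. They have positive area, so they are conull and $\phi$ is conservative.

By the ratio ergodic theorem, $\sum_{n=0}^Nf\circ\phi^n\big/\sum_{n=0}^Nf_0\circ\phi^n$ converges almost everywhere, and the limit agrees almost everywhere with the one for $\phi^{-1}$. The first limit is constant on stable trajectories and the second on unstable ones. As before, the limit is constant almost everywhere, and it equals $\int f/\int f_0$. For an invariant set $E$, the ratio ergodic theorem then gives $\int_Ef=\big(\int f/\int f_0\big)\int_Ef_0$. This holds for all smooth compactly supported $f$, so $\1_E$ is constant almost everywhere.
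\end{proof}

\subsection{A surface without ratio limits}\label{sect:example}

\begin{proof}[Proof of Theorem \ref{thm:example}]
We join each $j\in\Z$ to $j+1$ by one or two edges, with single edges at $o=0$. The ribbon structure is arbitrary. Both sequences in the theorem are constant multiples of
$$q_n=K_n(0,1)/K_n(0,-1).$$
For areas this is \eqref{eq:cylinders}. For intersection numbers it holds because all crossings have the same sign. The number $q_n$ depends only on $g$, on $n$, and on a finite part of the graph.

We claim that any choice of multiplicities on a finite interval around $0$ extends to a graph on which $\lim q_n>2$ for every non-peripheral $g$. To the left of the interval use single edges. Let $\bA_-$ be the adjacency operator of the subgraph on $\{j\leq-1\}$. It is a finite rank perturbation of the operator $\bA_1$ of a ray with single edges, so its spectrum above $2$ consists of isolated eigenvalues. Valences are at most $4$, so by the maximum principle $4$ is not an eigenvalue. Thus $\|\bA_-\|<4$. Since $\bA_-\leq2\bA_1$ entrywise,
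$$(4-\bA_-)^{-1}(-1,-1)\leq\tfrac12\sum_{k\geq0}2^{-k-1}\bA_1^k(-1,-1)=\tfrac12 .$$
To the right of the interval use $T$ double edges, followed by single edges. Then $\lambda_0\to4$ as $T\to\infty$. For large $T$, the number $\lambda_0$ is an eigenvalue with a positive eigenfunction $\psi\in\ell^2(\Z)$. The walk defined by $\psi$ is positive recurrent, so $\psi$ is the only positive $\lambda_0$-eigenfunction up to scale. By \eqref{eq:cyllimit}, $q_n\to\psi(1)/\psi(-1)$. For large $T$ we have
$$\psi(-1)=(\lambda_0-\bA_-)^{-1}(-1,-1)\,\psi(0)\leq\tfrac35\psi(0)\quad\text{and}\quad\psi(1)=\lambda_0\psi(0)-\psi(-1)\geq3\psi(0).$$
This proves the claim. By reflection, there is also an extension with $\lim q_n<\frac12$.

Enumerate the non-peripheral elements. At stage $k$, extend the multiplicities fixed so far, using the first kind of extension for even $k$ and the second kind for odd $k$. Choose $n_k>n_{k-1}$ so that $q_{n_k}>2$, respectively $q_{n_k}<\frac12$, for the first $k$ elements. Then fix the multiplicities on an interval containing $[-k,k]$ and the previous interval, and long enough to determine these values. On the resulting graph, $q_n$ fails to converge for every non-peripheral $g$.
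\end{proof}

\section{The parabola surface}\label{sect:parabola}

The horizontal and slope one saddle connections cut each half of $\bP_1$ into triangles. The $j$-th triangle and its rotated copy form a parallelogram, which the shear $(x,y)\mapsto(x-y,y)$ turns into a rectangle with sides $j$ and $j+1$. This identifies $\bP_1$, less its singularities, with $\bS(\sG,w)$. Here $\sG$ is the ray with vertices $1,2,3,\ldots$, the class $\sA$ consists of the odd vertices, $w(j)=j$, and $\lambda=\lambda_0=2$. We take $o=1$. The function $w$ is the only positive $2$-eigenfunction up to scale.

The map $\delta_j\mapsto U_{j-1}$ identifies $\ell^2(V)$ with $L^2(\mu)$, where
$$d\mu=\tfrac1{2\pi}\sqrt{4-x^2}\,dx\quad\text{on }[-2,2],$$
and it turns $\bA$ into multiplication by $x$.

By \cite[Theorem 3, Proposition 5, Lemma 12]{H1}, the affine group of $\bP_1$ is $(\Z_2*\Z_2*\Z_2)\times\Z_2$, with generators $A,B,C$ and $-I$. The maps $A$ and $-I$ preserve each horizontal cylinder. The elements $D=BA$ and $E=-CB$ have the derivatives \eqref{eq:DE}, and they correspond to $\Phi^h$ and $(\Phi^v)^{-1}$. The subgroup $\langle D,E\rangle$ is the kernel of the homomorphism to $\Z_2\times\Z_2$ given by
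$$A,B\mapsto(1,0),\qquad C\mapsto(1,1),\qquad-I\mapsto(0,1).$$
So a hyperbolic $\phi$ satisfies $\phi^2=\Phi^g$ for some $g$, which is non-peripheral because $\rho_2(g)$ is hyperbolic. Below, $\Lambda$, $M_x$, $K_m$ and $\alpha_m$ refer to $g$, while $\Cor_n$ refers to $\phi$.

\begin{proof}[Proof of Theorem \ref{thm:parabola}]
Put $L(x)=(\Lambda(x)/\Lambda(2))^{1/2}$. Since $\Lambda(x)=|\lambda_c^u|^2$ for $x^2=2+2c$, we have $L'(2)=2\beta$. As $\Area(\sC_1)=2$, Laplace's method gives, for $n=2m$,
$$\alpha_m=\frac12\int L^n\,d\mu\sim\frac1\pi\int_0^\infty e^{-2\beta nt}\sqrt t\,dt=\frac1{4\sqrt{2\pi}\,(\beta n)^{3/2}} .$$
Theorem \ref{thm:mixing} now gives (1) for even $n$ and functions with bounded support.

On $[-2,2]$ we have $|U_{j-1}|\leq j$. Hence
$$|K_m(a,b)|\leq ab\int|x(M_x^m)_{11}|\,d\mu\leq C\,ab\,\Lambda(2)^m\alpha_m.$$
By \eqref{eq:cylinders}, for large $m$ and uniformly in $a$ and $b$,
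$$\Area\big(\phi^{2m}(\sC_a)\cap\sC_b\big)\leq C\alpha_m\Area(\sC_a)\Area(\sC_b).$$
The summability hypothesis in (1) passes to the cylinders $\sC_b$, since $\sC_b\subset\sC_{b-1}\cup\sC_{b+1}$. Truncating $f_1$ and $f_2$ therefore proves (1) for even $n$. Each of $A$, $-I$, $D$ and $E$ changes levels by a bounded amount, so $Tf=f\circ\phi^{-1}$ satisfies the hypothesis whenever $f$ does. The identity $\Cor_{n+1}(f_1,f_2)=\Cor_n(Tf_1,f_2)$ gives (1) for odd $n$.

For (2), note that given $\epsilon>0$ we have $|U_j(x)|\leq C(1+\epsilon)^j$ on a small complex disc about $2$. Take $\epsilon$ and the disc so small that $|\zeta|>(1+\epsilon)^{2\ell+1}$ there. By Theorem \ref{thm:spectral}(1), the series for $\xi$ and $\eta$, viewed as functions of $x$, converge uniformly on this disc. Choose $\theta$ so that the disc contains $\overline\Omega=[x_0,2]$. Then for even $n$ and some $\epsilon'>0$,
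\begin{equation}\label{eq:laplace}
\Cor_n(f_1,f_2)=\int_{x_0}^2L(x)^n\,F_1[f_1](x)\,F_2[f_2](x)\sqrt{4-x^2}\,dx+O(e^{-\epsilon'n}),
\end{equation}
where $F_i[f_i]$ is analytic on the disc and depends only on $f_i$.

The substitution $t=-\log L(x)$ turns the integral into $\int_0^{t_0}e^{-nt}\sqrt t\,G(t)\,dt$ with $G$ analytic at $0$. Watson's lemma \cite[Chapter 3]{Ol} gives the expansion in (2), with $c_j=\Gamma(j+\frac32)G^{(j)}(0)/j!$. The coefficients therefore determine the analytic function $F_1[f_1]F_2[f_2]$. If they all vanish, so does this function, and only the exponential error remains.

It remains to prove \eqref{eq:laplace} for odd $n$. The operator $T$ preserves piecewise Lipschitz functions. Fix such a function $f$ with $\int f\neq0$. By (1), $F_2[Tf](2)=F_2[f](2)\neq0$. Since $\Cor_n(Tf_1,Tf)=\Cor_n(f_1,f)$, comparing expansions along even $n$ gives
$$F_1[Tf_1]=\chi\,F_1[f_1]\quad\text{near }2,\qquad\text{where }\chi=F_2[f]/F_2[Tf].$$
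The function $\chi$ does not depend on $f_1$, and $\chi(2)=1$. Similarly, $\Cor_n(T^2f_1,f)=\Cor_{n+2}(f_1,f)$ gives $\chi^2=L^2$. So $\chi=L$, and by analyticity $F_1[Tf_1]=L\,F_1[f_1]$ on $\Omega$. Applying \eqref{eq:laplace} to $Tf_1$ now gives it for odd $n$.
\end{proof}

For $c>1$, the surface $\bP_c$ is a linear image of the surface built on the same ray with $\lambda=\sqrt{2+2c}$ and $w(j)=U_{j-1}(\lambda)$. For non-peripheral $g$, Theorem \ref{thm:general} shows that $\Area(\Phi^{g^n}(X)\cap Y)$ has exact order $(\Lambda(2)/\Lambda(\lambda))^n\,n^{-3/2}$ there, for all bounded measurable sets with non-empty interior.

\end{document}
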